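\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[One non-expansive direction]{A short construction of $\Z^2$ actions with one non-expansive direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hochman's theorem that each direction in the plane is the only non-expansive direction of some expansive $\Z^2$ action, with a non-trivial subaction when the direction is rational. No universal automaton is needed. We use a row of gates that exchange decimal digits, and show that such a row can be imitated at one tenth of the speed by replacing each gate with nine. Iterating gives a system in which only the vertical direction is non-expansive, and a conservation law then tilts this direction to any prescribed slope.
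\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous action of $\Z^2$ on a compact metric space, and write $\ell^n$ for the $n$-neighborhood of a line $\ell\subseteq\R^2$. One calls $\ell$ \emph{expansive} if, for some $n$ and some $\delta>0$, any two distinct points $x,y$ satisfy
\[
\dist(T^ux,T^uy)\geq\delta\quad\text{for at least one }u\in\ell^n\cap\Z^2 .
\]
A line parallel to an expansive line is expansive, so this is a property of directions.

The notion is due to Boyle and Lind \cite{BL}. They proved that the non-expansive directions of an action on an infinite space form a non-empty closed set, and that every closed set with at least two elements arises from an expansive action. Singletons were left open. A rational direction can be obtained by letting it act as the identity, but this example is degenerate and has no irrational counterpart. The question was settled by Hochman \cite{Hochman}. Our purpose is to give a short proof of his theorem, in the following form.

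\begin{thm*}
Let $\ell$ be any direction in the plane. There is a minimal subshift on which $\Z^2$ acts freely and whose only non-expansive direction is $\ell$.
\end{thm*}

Subshifts are expansive, and in a free action no non-zero element acts as the identity. So this includes Hochman's statement, together with its non-triviality clause for rational $\ell$. As he observed, the theorem and the results of Boyle and Lind combine to give:

\begin{cor}
The sets of non-expansive directions of expansive $\Z^2$ actions on infinite spaces are exactly the non-empty closed sets.
\end{cor}

Hochman's proof rests on a reversible, intrinsically universal cellular automaton, whose implementation he outlines. The automaton simulates itself in an infinite hierarchy, and each level shifts the next by a programmed amount, which produces the slope. Zinoviadis \cite{Zinoviadis}, in work with Guillon, gave a detailed version based on embedded Turing machines, and obtained a shift of finite type whenever the direction is computable. Both constructions belong to the self-simulation method of G\'acs \cite{Gacs} and of Durand, Romashchenko and Shen \cite{DRS}; see \cite{Torma} for a survey.

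We keep Hochman's idea of a hierarchy in which each level narrows the range of directions along which information can travel. What we remove is the universal automaton, by making two changes.

First, we aim only for the vertical direction. Anything that is constant in time is then harmless, so we may use a fixed, non-periodic row of gates. Our gates are controlled exchanges, in the spirit of Fredkin and Toffoli \cite{FT}, and they do nothing when the control is $0$. To slow a gate down there is no need to interpret it: one uses a copy of it, and feeds the copy zeros nine times out of ten. Eight more gates of the same kind do the feeding.

Second, the slope is introduced only at the end. Exchanges conserve the sum of the digits, and one spare digit at each level of the hierarchy lets us prescribe the decimal expansion of the mean flow $\theta$ of this sum. Redrawing the configurations with the help of the conserved quantity turns the direction $(0,1)$ into $(\theta,1)$. This is a change of tile shapes by a cocycle, as studied by Clark and Sadun \cite{CS}. Such changes appear alongside directional expansiveness in \cite{JR}, and averaging a conserved quantity along a line is familiar from Kari's tiles \cite{Kari}. No result from these papers is used in the proof.

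A \emph{subshift} is a non-empty closed set of configurations $x:\Z^2\to\Sigma$, with $\Sigma$ finite, that is invariant under the shifts $(\sigma^ux)(v)=x(u+v)$. We write sites as $u=(i,t)$, with $i$ the column and $t$ the time, and put $e_1=(1,0)$, $e_2=(0,1)$. Let
\[
\Delta(x,y)=\{u\in\Z^2: x(u)\neq y(u)\},
\]
and say that $x,y$ \emph{agree} on a subset of $\R^2$ if it misses $\Delta(x,y)$. For a subshift, a line $\ell$ is expansive exactly when there is an $n$ such that points agreeing on $\ell^n$ are equal. A \emph{period} of $x$ is a vector $u$ with $\sigma^ux=x$.

Section \ref{sec:half} recalls a criterion for a direction to be the only non-expansive one. Section \ref{sec:main} defines the gates and states the properties of the simulation, which are verified in Section \ref{sec:details}. Section \ref{sec:realize} deduces the theorem.

\section{Half-planes}\label{sec:half}

The following criterion is standard and goes back to \cite{BL}. We include the two compactness arguments that prove it.

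\begin{prop}\label{prop:criterion}
Let $Y$ be an infinite subshift and $\ell$ a line through the origin. Suppose that two points of $Y$ are equal whenever they agree on a half-plane whose boundary is not parallel to $\ell$. Then $\ell$ is the only non-expansive direction of $Y$.
\end{prop}

\begin{proof}
Let $\lambda$ be a non-zero linear functional whose kernel is non-expansive. For each $n$ there are distinct $y_n,y_n'\in Y$ with
\[
\delta_n:=\inf\{|\lambda(u)|:u\in\Delta(y_n,y_n')\}\geq n .
\]
Pick $u_n\in\Delta(y_n,y_n')$ with $|\lambda(u_n)|<\delta_n+1$. After passing to a subsequence and perhaps changing the sign of $\lambda$, we have $\lambda(u_n)>0$. Then $\sigma^{u_n}y_n$ and $\sigma^{u_n}y_n'$ differ at the origin and agree on $\{-2n<\lambda<-1\}$. A limit of these pairs differs at the origin and agrees on $\{\lambda<-1\}$. Hence $\ker\lambda=\ell$.

It remains to see that $\ell$ is non-expansive. As $Y$ is infinite, for each $n$ it has two distinct points that agree on the disc of radius $n$ about the origin. Shift them by a vector $u_n$ of least Euclidean norm at which they differ. Pass to a subsequence along which the shifted pairs converge and $u_n/\|u_n\|\to\nu$. The limit pair differs at the origin and agrees on $\{v:v\cdot\nu<0\}$, so $\nu\perp\ell$. Suitable shifts of this pair agree on $\ell^n$, for $n$ as large as we please.
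\end{proof}

\section{Main construction}\label{sec:main}

Let $D=\{0,1,\dots,9\}$ be the set of \emph{digits}. There are four \emph{wires}, numbered $1$ to $4$. A \emph{signal} $h=(h_1,h_2,h_3,h_4)\in D^4$ places a digit on each wire, and $|h|$ denotes the sum of these digits.

\begin{defn}
A \emph{gate} is a tuple $g=(a;b,p;c,q)$, where $a,b,c$ are wires with $a\notin\{b,c\}$, and $p,q$ are distinct non-zero digits. We allow $b=c$, and call $a$ the \emph{control wire}. The gate acts on pairs $(h,r)$, consisting of a signal $h$ and a \emph{register} $r\in D$, as follows:
\begin{itemize}
\item if $h_a=p$, it exchanges $r$ and $h_b$;
\item if $h_a=q$, it exchanges $r$ and $h_c$;
\item otherwise, and in particular if $h_a=0$, it does nothing.
\end{itemize}
\end{defn}

Thus each gate is an involution of $D^4\times D$ that preserves $|h|+r$.

Put a gate $g_i$ in each column $i$, and let signals pass to the right while registers pass upward. Formally, a \emph{history} is a configuration $x(i,t)=(g_i,h(i,t),r(i,t))$ in which $g_i$ does not depend on $t$ and
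\begin{equation}\label{eq:rule}
g_i\bigl(h(i,t),r(i,t)\bigr)=\bigl(h(i+1,t),r(i,t+1)\bigr)\qquad\text{for all }i,t\in\Z .
\end{equation}
The histories form a subshift $\Omega$. It is non-empty because all signals and registers may be zero.

In a history we have $|h(u)|+r(u)=|h(u+e_1)|+r(u+e_2)$ for all $u$. This is exactly the condition for there to be a function $F_x:\Z^2\to\Z$ with $F_x(0,0)=0$ and
\begin{equation}\label{eq:height}
F_x(u+e_1)-F_x(u)=10-r(u),\qquad F_x(u+e_2)-F_x(u)=|h(u)| .
\end{equation}
The horizontal increments of $F_x$ lie in $[1,10]$, and the vertical ones in $[0,36]$.

Our simulation replaces each site by a box of $9$ columns and $10$ rows, and delays signals by $10$ rows as they cross a box. Accordingly, let
\[
M(i,t)=(9i,\,10i+10t),\qquad B=\{0,\dots,8\}\times\{0,\dots,9\}.
\]
Then $M\Z^2=9\Z\times10\Z$, and the boxes $Mu+B$, $u\in\Z^2$, partition $\Z^2$.

\begin{prop}\label{prop:sim}
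For each digit $d$ there is a continuous map $S_d:\Omega\to\Omega$ with the following properties, for all $x,y\in\Omega$ and $u\in\Z^2$.
\begin{enumerate}
\item[(a)] $S_d\sigma^ux=\sigma^{Mu}S_dx$.
\item[(b)] If $x(u)\neq y(u)$, then $S_dx$ and $S_dy$ differ somewhere in $Mu+B$. In particular, $S_d$ is injective.
\item[(c)] If $u\notin M\Z^2$, then $\Delta(\sigma^uS_dx,S_dy)$ contains a whole column.
\item[(d)] $F_{S_dx}(0,10k)=(45+d)k+F_x(0,k)$ for all $k\in\Z$.
\end{enumerate}
\end{prop}

\section{Implementation details}\label{sec:details}

In this section we fix $d$ and prove Proposition \ref{prop:sim}.

A \emph{stream} is a map $s:\Z\to D^4$. A gate $g$ \emph{carries} $s$ to $s'$ \emph{with register} $\rho:\Z\to D$ if $g(s(t),\rho(t))=(s'(t),\rho(t+1))$ for all $t$. So a history is a two-sided sequence of streams, each carried to the next by a gate with a given register.

For $p\in D$, call the time $10k+p$ \emph{phase} $p$ of \emph{cycle} $k$. One cycle of a stream is a $4\times10$ array of digits, whose positions are the \emph{slots} $(b,p)$, with $b$ a wire and $p$ a phase. A stream is \emph{clocked} if wire $4$ always holds the current phase.

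\begin{lem}\label{lem:move}
Let $b,c\in\{1,2,3\}$ and $1\leq p<q\leq9$. The gate $(4;b,p;c,q)$ carries each clocked stream to a unique stream, with a unique register. It moves the digit in slot $(b,p)$ to slot $(c,q)$ of the same cycle, moves the digit in slot $(c,q)$ to slot $(b,p)$ of the next cycle, and leaves all other slots unchanged.
\end{lem}

\begin{proof}
Exchanges occur precisely at phases $p$ and $q$, and each one puts down the digit picked up by the one before.
\end{proof}

For each gate $g=(a;b,p;c,q)$, fix an ordering $j_1,j_2,j_3,j_4$ of the wires such that $a=j_1$, $b=j_\beta$ and $c=j_\gamma$ with $\beta,\gamma\in\{2,3\}$. Then $g$ neither reads nor alters wire $j_4$. Define the gates
\begin{gather*}
E_1=(4;3,j_1;1,9),\qquad E_2=(4;3,j_2;2,9),\\
E_3=(4;3,j_3;3,9),\qquad E_4=(4;3,j_4;3,8),\\
G=(1;\beta,p;\gamma,q).
\end{gather*}
In the $E_n$ the number $j_n\in\{1,2,3,4\}$ serves as a phase, and $G$ is just $g$ with its wires renumbered. The \emph{block} of $g$ is the sequence of nine gates
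\[
E_1,\ E_2,\ E_3,\ E_4,\ G,\ E_1,\ E_2,\ E_3,\ E_4 .
\]
It determines the ordering $j_1,\dots,j_4$, and hence determines $g$.

We have two ways to spread a signal $h$ over one cycle, a serial one and a parallel one. Rows are the wires $1,\dots,4$, and columns are the phases $0,\dots,9$:
\begin{align*}
\Ser h&=\begin{pmatrix}
0&0&0&0&0&0&0&0&0&0\\
0&0&0&0&0&0&0&0&0&0\\
d&h_1&h_2&h_3&h_4&0&0&0&0&0\\
0&1&2&3&4&5&6&7&8&9
\end{pmatrix},\\[1ex]
\Par h&=\begin{pmatrix}
0&0&0&0&0&0&0&0&0&h_{j_1}\\
0&0&0&0&0&0&0&0&0&h_{j_2}\\
d&0&0&0&0&0&0&0&h_{j_4}&h_{j_3}\\
0&1&2&3&4&5&6&7&8&9
\end{pmatrix}.
\end{align*}
Note that $\Ser h$ does not depend on $g$. For a stream $s$, let $\Ser s$ and $\Par s$ be the clocked streams whose $k$-th cycles are $\Ser s(k)$ and $\Par s(k)$.

\begin{lem}\label{lem:block}
Suppose that $g$ carries $s$ to $s'$ with register $\rho$, and put $s''(k)=s'(k-1)$. Then the gates in the block of $g$ successively carry
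\[
\Ser s\ \xrightarrow{\ E_1,\dots,E_4\ }\ \Par s\ \xrightarrow{\ G\ }\ \Par s'\ \xrightarrow{\ E_1,\dots,E_4\ }\ \Ser s'',
\]
where the register of $G$ equals $\rho(k)$ throughout cycle $k$.
\end{lem}

\begin{proof}
The gates $E_1,\dots,E_4$ act on disjoint pairs of slots. In $\Ser s$ the later slot of each pair always holds $0$, and in $\Par s'$ the earlier one does. So the first and third arrows follow from Lemma \ref{lem:move}.

In $\Par s$, wire $1$ holds $0$ at phases $0,\dots,8$, so $G$ does nothing at those times. At phase $9$ of cycle $k$, wires $1,2,3$ hold the entries $j_1,j_2,j_3$ of $s(k)$. On these and on the register $\rho(k)$, the gate $G$ acts as $g$ does. It therefore produces the corresponding entries of $s'(k)$ and the register $\rho(k+1)$. The remaining entry $j_4$ is the same in $s(k)$ and $s'(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sim}]
Let $x=(g_i,h,r)$ be a history. For each $i$, place the block of $g_i$ in columns $9i,\dots,9i+8$, and fill these columns using Lemma \ref{lem:block} with
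\[
s(k)=h(i,k-i),\qquad s'(k)=h(i+1,k-i),\qquad\rho(k)=r(i,k-i).
\]
Since $s''(k)=h(i+1,k-(i+1))$, the stream leaving the $i$-th block is the one entering the next. We thus obtain a history, which we call $S_dx$.

For $u=(i,t)$, the box $Mu+B$ is cycle $i+t$ of the $i$-th block. By Lemmas \ref{lem:move} and \ref{lem:block}, its contents are a fixed function of $x(i,t)$ and $x(i,t-1)$. This gives continuity and (a). Conversely, the box displays the block of $g_i$, the array $\Ser h(u)$ in its first column, and the register $r(u)$ in its middle column. It therefore determines $x(u)$, which gives (b).

In every image of $S_d$, wire $4$ holds $t\bmod10$ at each site $(i,t)$, and the gate in column $i$ has control wire $1$ if and only if $i\equiv4\pmod 9$. So if $u\notin9\Z\times10\Z$, then $\sigma^uS_dx$ and $S_dy$ differ at every site of column $4$. This is (c).

Finally, the signals in cycle $k$ of column $0$ form the array $\Ser h(0,k)$, whose digits sum to $45+d+|h(0,k)|$. By \eqref{eq:height}, this gives (d).
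\end{proof}

\section{Realizing a prescribed direction}\label{sec:realize}

For a finite word $w$ of digits define $X_w\subseteq\Omega$ recursively, by
\[
X_\emptyset=\Omega,\qquad X_{dw}=\{\sigma^vS_dx:\ v\in\Z^2,\ x\in X_w\}.
\]
By Proposition \ref{prop:sim}(a) it is enough to take $v\in B$, so each $X_w$ is a subshift. Induction on the length of $w$ gives $X_{wd}\subseteq X_w$. For $w=d_1\dots d_m$ put
\[
\theta_w=\sum_{k=1}^m(45+d_k)10^{-k},\qquad C_m=\{(i,t)\in\R^2:\ i\geq0,\ t\geq mi\}.
\]
The cones $C_m$ shrink to the upward vertical ray, and $MC_{m-1}\subseteq C_m$, because $i\geq0$ and $t\geq(m-1)i$ imply $10(i+t)\geq m\cdot9i$.

\begin{lem}\label{lem:induction}
Let $w$ have length $m$, and let $x,y\in X_w$.
\begin{enumerate}
\item[(i)] If $x\neq y$, then $\Delta(x,y)$ has an infinite subset lying within bounded distance of $C_m$, and another within bounded distance of $-C_m$.
\item[(ii)] Every period of $x$ lies in $M^m\Z^2$.
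\item[(iii)] Every limit point of $F_x(0,t)/t$, as $|t|\to\infty$, lies in $[\theta_w,\theta_w+36\cdot10^{-m}]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$. Note that (i) holds whenever $\Delta(x,y)$ contains a column. Also, all three statements are unaffected by applying the same shift to $x$ and $y$. For (iii) this is because $F_{\sigma^ux}(v)=F_x(u+v)-F_x(u)$ and $F_x$ has bounded increments.

Let $m=0$. Then (ii) is trivial, and (iii) follows from \eqref{eq:height}. For (i) we may assume that $x$ and $y$ have the same gate in every column. Since gates are bijections, \eqref{eq:rule} shows that if $u\in\Delta(x,y)$, then one of $u+e_1,u+e_2$ lies in $\Delta(x,y)$, and so does one of $u-e_1,u-e_2$. Hence $\Delta(x,y)$ contains an infinite path in $u+C_0$ and another in $u-C_0$.

Now let $w=dw'$. After a shift we have $x=S_dx'$ and $y=\sigma^vS_dy'$, with $x',y'\in X_{w'}$. The letters (a)--(d) below refer to Proposition \ref{prop:sim}.

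(i) If $v\notin M\Z^2$, then $\Delta(x,y)$ contains a column, by (c). Otherwise (a) lets us assume that $v=0$, and then $x'\neq y'$. By (b), each $u\in\Delta(x',y')$ yields a point of $\Delta(x,y)$ in the box $Mu+B$. These boxes are disjoint and $MC_{m-1}\subseteq C_m$, so the claim follows from the one for $x',y'$.

(ii) By (c), a period of $x$ has the form $Mu$ with $u\in\Z^2$. By (a) and (b), $u$ is a period of $x'$, so $u\in M^{m-1}\Z^2$.

(iii) By (d) and the boundedness of the increments, each limit point for $x$ equals $(45+d+\alpha)/10$ for some limit point $\alpha$ for $x'$. It remains to note that $\theta_w=(45+d+\theta_{w'})/10$.
\end{proof}

Fix $\theta\in[5,6)$, with decimal expansion $5.d_1d_2\dots$. Since $\sum_{k\geq1}45\cdot10^{-k}=5$, we have $\theta_{d_1\dots d_m}\to\theta$. Let
\[
X=\bigcap_{m\geq1}X_{d_1\dots d_m}.
\]
This is a decreasing intersection of subshifts, hence a subshift. By a \emph{wedge} we mean a set $W$ or $-W$, where
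\[
W=\{(i,t)\in\Z^2:\ t\geq t_0,\ |i|\leq\varepsilon t\},\qquad \varepsilon,t_0>0 .
\]

\begin{cor}\label{cor:X}
Two points of $X$ that agree on a wedge are equal. Each $x\in X$ has no non-zero period, and satisfies $F_x(0,t)/t\to\theta$ as $|t|\to\infty$.
\end{cor}

\begin{proof}
If $m>1/\varepsilon$, then a set of sites lying within bounded distance of $C_m$ has only finitely many points outside $W$. So the first claim follows from part (i) of the lemma. For the second, let $u\in\bigcap_mM^m\Z^2$. Its first coordinate is divisible by every $9^m$, so it vanishes. Then $u\in M^m(\{0\}\times\Z)=\{0\}\times10^m\Z$ for all $m$, so $u=0$. The last claim follows from part (iii).
\end{proof}

We now tilt $X$. A \emph{placement} of $x\in X$ is a map $\varphi:\Z^2\to\Z^2$ of the form
\[
\varphi(i,t)=(F_x(i,t),\,t)+v,\qquad v\in\Z^2 .
\]
It is injective, because $F_x$ is strictly increasing in $i$. By \eqref{eq:height},
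\begin{equation}\label{eq:steps}
\varphi(u+e)-\varphi(u)\ \text{ depends only on the symbol $x(u)$ and on $e\in\{e_1,e_2\}$.}
\end{equation}
Let $[x,\varphi]$ be the configuration that has the symbol $x(u)$ at the site $\varphi(u)$, for every $u$, and a new blank symbol at all other sites. Let $Y$ be the set of all such configurations.

The set $Y$ is a subshift. It is invariant because $\sigma^v[x,\varphi]=[x,\varphi-v]$. To see that it is compact, note that $\varphi(\,\cdot+u)$ is a placement of $\sigma^ux$ and gives the same configuration as $\varphi$. Consecutive non-blank sites of a row are at most $10$ apart, so every point of $Y$ has a representation with $\varphi(0,0)\in D\times\{0\}$. Moreover $[x,\varphi]$ depends continuously on $x$ and $\varphi(0,0)$, since $|F_x(i,t)|\geq|i|-36|t|$. So $Y$ is a continuous image of $X\times D$.

\begin{lem}\label{lem:tilt}
Suppose that $[x,\varphi]$ and $[x',\varphi']$ agree on a half-plane $P$ whose boundary is not parallel to $(\theta,1)$. Then there is $z\in\Z^2$ with $x=\sigma^zx'$ and $\varphi=\varphi'(\,\cdot+z)$. In particular, $[x,\varphi]=[x',\varphi']$.
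\end{lem}

\begin{proof}
By Corollary \ref{cor:X} and the bound on the horizontal increments of $F_x$,
\[
\varphi(i,t)=t\,(\theta,1)+o(|t|)+O(|i|)\qquad\text{as }|t|\to\infty .
\]
One of the vectors $\pm(\theta,1)$ points strictly into $P$. Taking $\varepsilon$ small and then $t_0$ large, we find a wedge $V$ with $\varphi(V)\subseteq P$.

For $u\in V$, the configuration $[x',\varphi']$ has the non-blank symbol $x(u)$ at $\varphi(u)$. Hence there is a unique site $\psi(u)$ with $\varphi'(\psi(u))=\varphi(u)$, and $x'(\psi(u))=x(u)$. If $u$ and $u+e$ both lie in $V$, where $e\in\{e_1,e_2\}$, then \eqref{eq:steps} gives $\varphi'(\psi(u)+e)=\varphi(u+e)$. That is, $\psi(u+e)=\psi(u)+e$. A wedge is connected in the square grid, so $\psi(u)=u+z$ on $V$ for a single vector $z$.

Thus $x$ and $\sigma^zx'$ agree on $V$, and they are equal by Corollary \ref{cor:X}. Now $\varphi$ and $\varphi'(\,\cdot+z)$ are placements of $x$ that coincide on $V$, so they too are equal.
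\end{proof}

\begin{proof}[Proof of the theorem]
The action on $Y$ is free. Indeed, if $v$ is a period of $[x,\varphi]$, apply Lemma \ref{lem:tilt} to $[x,\varphi]$ and $[x,\varphi-v]$. The resulting vector $z$ is a period of $x$, so $z=0$. Then $\varphi=\varphi-v$, so $v=0$.

Let $Y_0\subseteq Y$ be a minimal subshift. The action on $Y_0$ is free, so $Y_0$ is infinite. By Lemma \ref{lem:tilt} and Proposition \ref{prop:criterion}, its only non-expansive direction is that of $(\theta,1)$.

For $A\in GL_2(\Z)$, the subshift $\{y\circ A^{-1}:y\in Y_0\}$ is again minimal and free, and its only non-expansive direction is that of $A(\theta,1)$. As $\theta$ ranges over $[5,6)$, the shears $(i,t)\mapsto(i+nt,t)$ with $n\in\Z$ produce every direction but the horizontal one. That one is obtained from the vertical direction by interchanging the coordinates.
\end{proof}

\end{document}
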